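\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.00in]{geometry}

\newcommand{\B}{\mathbf B}
\newcommand{\Bm}{\mathbf B_-}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Two Reflections Give a Non-Closed Diminished Base Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lesieutre's theorem that the blow-up of \(\P^3\) at nine very general points carries a pseudoeffective \(\R\)-divisor with non-closed diminished base locus and no weak Zariski decomposition. Our divisor has coefficients in \(\Q(\sqrt5)\) and is an eigenvector of a product of two reflections. Every computation is exact and can be done by hand. The proof works in all characteristics and includes the construction of the negative curves.
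\end{abstract}

\maketitle

\section{Introduction}

The failure of an \(\R\)-divisor \(D\) on a smooth projective variety to be nef is measured by its diminished base locus
\[
\Bm(D)=\bigcup_A \B(D+A).
\]
Here \(\B\) denotes the stable base locus, and \(A\) runs over the ample \(\R\)-divisors for which \(D+A\) is a \(\Q\)-divisor~\cite{elmnp}. Lesieutre discovered that this union need not be closed~\cite[Theorem 1.1]{lesieutre}. We reprove that theorem in full, using a different divisor. As in \cite{lesieutre}, the ground field is algebraically closed and uncountable, of any characteristic.

\begin{theorem}
\label{main}
Blow up nine very general points of \(\P^3\) to obtain a threefold \(X\), with hyperplane class \(H\) and exceptional divisors \(E_1,\dots,E_9\). Put \(\tau=(3+\sqrt5)/2\) and
\[
D=(\tau+3)H-(\tau+1)(E_1+E_2+E_3)-\tau E_4-E_5-2(E_6+E_7+E_8+E_9).
\]
Then \(D\) is pseudoeffective, and:
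\begin{enumerate}
\item \(D\) is negative on a sequence of curves \(C_n\) with Zariski dense union in \(X\).
\item \(\Bm(D)\) is the union of a countably infinite set of curves.
\item If \(f:X'\to X\) is any birational model, then \(f^*D\) is not numerically equivalent to the sum of a nef and an effective \(\R\)-divisor.
\end{enumerate}
Moreover, for every very ample \(\cO_X(1)\), the fourfold \(\P_X(\cO_X\oplus\cO_X(1))\) carries a big \(\R\)-divisor \(D'\) such that \(\Bm(D')\) is the union of a countably infinite set of curves.
\end{theorem}

Over an uncountable field a countably infinite union of curves is never closed, so neither \(\Bm(D)\) nor \(\Bm(D')\) is closed.

The overall strategy is Lesieutre's: the divisor is an eigenvector of an element of the group generated by Cremona transformations, and the curves come from the orbit of a line. The deduction of (3) from (1) and the passage to the fourfold are also his. The proof below is simpler in three respects.

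First, the eigenvector in \cite{lesieutre} belongs to a \(10\times10\) matrix, its negativity on a line is checked by numerical approximation, and its movability rests on a Perron--Frobenius lemma and a comparison of cones in families. We use a product of two reflections, so the linear algebra takes place in a plane. One limit formula (Lemma~\ref{limit}) replaces all of these steps.

Second, to obtain the curves one must know that the transforms of a line avoid the indeterminacy loci of later transformations. For this \cite{lesieutre} quotes Laface and Ugaglia~\cite[Proposition 2.7]{lu}, who put the points on an elliptic quartic and follow a quadric surface and its Picard lattice along the whole sequence of transformations. We keep their specialization and their quadric, but impose a condition on the points that is itself Cremona invariant. It then suffices to study one line on one threefold. We also work with curve classes up to sign, so we never need to know which lines are flopped at which step.

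Third, density follows from B\'ezout's theorem, with no resolution of surfaces and no Zariski decomposition.

The Cremona action goes back to Coble~\cite{coble}; its description by reflections can be found in \cite{dolgachev,mukai}. More recent work treats its effect on curves~\cite{dm} and on movable cones~\cite{sx,lutz}. Restriction of line bundles to an elliptic quartic was used by Lesieutre and Ottem~\cite{lo} to control \(K\)-trivial curves on the blow-up at eight points, and Lemma~\ref{disjoint} is a variant of their argument and that of \cite{lu}. Products of two involutions are a familiar source of quadratic irrational rays, for instance on Calabi--Yau threefolds of Picard number two~\cite{oguiso}.

Section~\ref{prelim} fixes notation and records two general facts. Section~\ref{cremona} constructs the curves and the divisor. Theorem~\ref{main} is the combination of Lemmas~\ref{dense}, \ref{loci} and~\ref{nowzd}, which are proved in Sections~\ref{geometry} and~\ref{zariski}.

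\section{Preliminaries}
\label{prelim}

Curves are irreducible and reduced. A \emph{\((-1,-1)\)-curve} on a smooth threefold is a smooth rational curve with normal bundle \(\cO(-1)^{\oplus2}\). By adjunction, the canonical class has degree zero on such a curve.

Let \(\Sigma\subset(\P^3)^9\) be the variety of \(9\)-tuples of distinct points, and let \(X_\bp\) be the blow-up of \(\P^3\) at \(\bp=(p_1,\dots,p_9)\in\Sigma\). Using the basis \(H,E_1,\dots,E_9\), we identify all the groups \(\Pic(X_\bp)\) with one lattice in a real vector space \(V\). Give \(V\) the symmetric bilinear form for which this basis is orthogonal and
\[
\pair HH=2,\qquad \pair{E_i}{E_i}=-1.
\]
The \emph{class} of a curve \(C\subset X_\bp\) is the vector \([C]\in V\) such that \(G\cdot C=\pair G{[C]}\) for all \(G\in V\). Write \(\ell_{ij}\) for the strict transform of the line \(p_ip_j\). If no third point of \(\bp\) lies on this line, then \(\ell_{ij}\) is a \((-1,-1)\)-curve of class \(\frac12H-E_i-E_j\). We set
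\[
c=\tfrac12H-E_1-E_2.
\]

\begin{lemma}
\label{deform}
The set of \(\bp\in\Sigma\) such that \(X_\bp\) contains a \((-1,-1)\)-curve of a given class is open.
\end{lemma}
\begin{proof}
The \(X_\bp\) form a smooth projective family over \(\Sigma\). The relative Hilbert scheme of such a family is smooth over the base at any smooth curve whose normal bundle in its fiber has \(H^1=0\) \cite[Section I.2]{kollar}. A \((-1,-1)\)-curve therefore deforms to all nearby fibers. The nearby curves are smooth and rational, of the same class. Their normal bundles have degree \(-2\) and, by semicontinuity, no sections, so they are again \((-1,-1)\)-curves.
\end{proof}

It is immediate from the definition that \(\Bm(G)\) contains every curve on which \(G\) is negative. The next lemma gives an upper bound.

\begin{lemma}
\label{upper}
Let \(G\) be an \(\R\)-divisor on a smooth projective variety \(Y\) of dimension at least two. Suppose that \(G\) is numerically a limit of \(\Q\)-divisors \(L_m\) with \(\dim\B(L_m)\le1\). Then \(\Bm(G)\) is a union of at most countably many curves.
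\end{lemma}
\begin{proof}
Let \(L=G+A\) be a \(\Q\)-divisor with \(A\) ample. For large \(m\) the difference \(L-L_m\) is ample, so \(\B(L)\subseteq\B(L_m)\). The sets \(\B(L_m)\) contain only countably many curves in all. It remains to see that \(\B(L)\) has no isolated point.

This is \cite[Proposition 1.1]{elmnp2}; we recall the argument, since it works in any characteristic. Replace \(L\) by a multiple whose base locus is \(\B(L)\), and suppose that \(x\) is isolated in it. Let \(\mu\) be the normalized blow-up of the base scheme with \(x\) removed, and let \(T\) be the Cartier divisor lying over that scheme. Then \(\mu^*L-T\) has no base point other than \(\mu^{-1}(x)\). By Zariski's theorem~\cite{zariski,fujita}, a line bundle with finite base locus on a normal projective variety has a base point free multiple. Hence some multiple of \(L\) has a section not vanishing at \(x\), a contradiction.
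\end{proof}

\section{Cremona transformations and a pair of reflections}
\label{cremona}

A vector \(\gamma\in V\) with \(\pair\gamma\gamma=-2\) defines an orthogonal reflection \(s_\gamma(x)=x+\pair x\gamma\gamma\). For a four-element subset \(I\subset\{1,\dots,9\}\), put
\[
\alpha_I=H-\sum_{i\in I}E_i,\qquad s_I=s_{\alpha_I}.
\]
Let \(W\) be the countable group generated by the \(s_I\).

We recall the classical geometric meaning of \(s_I\). Let \(\Sigma_I\subset\Sigma\) be the open set on which the points indexed by \(I\) span \(\P^3\) and no other point is coplanar with three of them. Given \(\bp\in\Sigma_I\), choose coordinates making these four points the coordinate points and the first remaining point \([1,1,1,1]\). Keep the four points, and apply the Cremona transformation \([x_i]\mapsto[x_i^{-1}]\) to the other five. This defines an involution \(\rho_I\) of \(\Sigma_I\). With \(\bq=\rho_I(\bp)\), the transformation lifts to a birational map
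\[
\phi_I:X_\bp\rat X_\bq,
\]
which is an isomorphism between the complements of the six curves \(\ell_{ij}\), \(i,j\in I\), on the two sides. To see this, let \(v_1,\dots,v_4\) generate the rays of the fan of \(\P^3\). Blowing up the coordinate points and deleting the six lines leaves the fan with maximal cones \(\R_{\ge0}v_i+\R_{\ge0}(-v_j)\), \(i\ne j\), and this fan is invariant under \(-1\).

Strict transform by \(\phi_I\) sends \(H\) to \(3H-2\sum_{i\in I}E_i=H+2\alpha_I\). For \(i\in I\) it sends \(E_i\) to the plane through the other three centers, of class \(E_i+\alpha_I\), and it fixes the remaining \(E_i\). So it acts on divisor classes by \(s_I\). Since \(s_I\) is an isometry, a curve \(C\) that misses the six lines is carried, together with a neighborhood, to a curve of class \(s_I[C]\). We now single out configurations for which it is easy to decide whether a curve misses the lines.

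\begin{definition}
A configuration \(\bp\in\Sigma\) is \emph{elliptic} if its points lie on a smooth quartic curve \(B\subset\P^3\) of genus one, and \(\cO_B(1),p_1,\dots,p_9\) are linearly independent over \(\mathbb Z\) in \(\Pic(B)\).
\end{definition}

We write \(B\) for the strict transform as well. The independence then says that restriction \(\Pic(X_\bp)\to\Pic(B)\) is injective. Elliptic configurations exist: fix \(B\) and choose the points one at a time, noting that only countably many points of \(B\) have a nonzero multiple in a given countable subgroup of \(\Pic(B)\).

Recall that \(B\) lies in no plane and is the base scheme of a pencil of quadrics. Some member of the pencil does not contain the line \(p_ip_j\), so this line meets \(B\) in exactly the reduced scheme \(\{p_i,p_j\}\). Thus \(\ell_{ij}\cap B=\emptyset\) on \(X_\bp\).

\begin{lemma}
\label{stable}
If \(\bp\) is elliptic, then for every \(I\) we have \(\bp\in\Sigma_I\), and \(\bq=\rho_I(\bp)\) is elliptic.
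\end{lemma}
\begin{proof}
Four coplanar points of \(\bp\) would form a divisor in \(|\cO_B(1)|\), contrary to independence. So \(\bp\in\Sigma_I\).

The map \(\phi_I\) is an isomorphism near \(B\). Hence \(B'=\phi_I(B)\) is a smooth curve of genus one, and \(\Pic(X_\bq)\to\Pic(B')\) is injective. The class \([B]=2H-\sum_{i=1}^9E_i\) is orthogonal to \(\alpha_I\), so \([B']=[B]\); that is, \(H\cdot B'=4\) and \(E_i\cdot B'=1\) for all \(i\). Thus \(B'\) meets each \(E_i\) transversally in one point, and the blow-down embeds it in \(\P^3\) as a quartic through the points of \(\bq\).
\end{proof}

\begin{lemma}[cf.~\cite{lu,lo}]
\label{disjoint}
Let \(\bp\) be elliptic. If a curve \(C\) with \(K_{X_\bp}\cdot C=0\) meets \(\ell=\ell_{ij}\), then \(C=\ell\).
\end{lemma}
\begin{proof}
Let \(Q\) be the quadric through \(B\) and a third point of the line \(p_ip_j\). It contains the line, and it is irreducible and reduced because \(B\) is not planar. If \(Q\) were a cone, its tangent plane along the line would meet \(B\) only at \(p_i\) and \(p_j\), contrary to independence. So \(Q\cong\P^1\times\P^1\).

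The strict transform \(S\) of \(Q\) has class \(2H-\sum_{k=1}^9 E_k=-\frac12K_{X_\bp}\). Since \(S\cdot C=0\) and \(C\) meets \(S\), we have \(C\subset S\). On the surface \(S\), the curve \(B\) has class \((2H-\sum E_k)|_S\). Therefore \(B\cdot C=0\) and \(B^2=-1\) on \(S\), so \(C\) is disjoint from \(B\).

The group \(\Pic(S)\) is generated by \(\ell\) and the restrictions of \(H,E_1,\dots,E_9\). Write \(C\sim a\ell+G|_S\) with \(G\in\Pic(X_\bp)\). Both \(C\) and \(\ell\) miss \(B\), so \(G|_B\) is trivial and hence \(G=0\). Then \(a>0\), and on \(S\) we have \(C\cdot\ell=-2a<0\). This forces \(C=\ell\).
\end{proof}

\begin{lemma}
\label{orbits}
For very general \(\bp\), the following hold for every \(w\in W\).
\begin{enumerate}
\item The base locus of \(|wH|\) on \(X_\bp\) has dimension at most one.
\item One of \(\pm wc\) is the class of a \((-1,-1)\)-curve on \(X_\bp\).
\end{enumerate}
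\end{lemma}
\begin{proof}
As \(W\) is countable and \(\Sigma\) is irreducible, it suffices to prove each assertion, for fixed \(w\), on a nonempty open subset of \(\Sigma\).

Assertion (1) is clear for \(w=1\). If it holds for \(w\) on \(U\), then it holds for \(s_Iw\) on \(\rho_I(U\cap\Sigma_I)\), because \(\phi_I\) is an isomorphism in codimension one.

By Lemma~\ref{deform}, it is enough to prove (2) for all elliptic configurations. For \(w=1\), take \(\ell_{12}\). Assume the claim for \(w\), and let \(\bq\) be elliptic. By Lemma~\ref{stable}, \(\bq=\rho_I(\bp)\) with \(\bp\) elliptic, so there is a \((-1,-1)\)-curve \(C\subset X_\bp\) of class \(\pm wc\). If \(C=\ell_{ij}\) with \(I=\{i,j,k,l\}\), then
\[
s_I[C]=[C]-\alpha_I=-[\ell_{kl}].
\]
Otherwise \(C\) misses all six lines by Lemma~\ref{disjoint}, and \(\phi_I(C)\) is a \((-1,-1)\)-curve of class \(s_I[C]\). In both cases the claim holds for \(s_Iw\) on \(X_\bq\).
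\end{proof}

It remains to choose an element of \(W\). Set
\[
\alpha=\alpha_{1234},\qquad
\beta=s_{6789}(\alpha_{1235})=3H-E_1-E_2-E_3-E_5-2(E_6+E_7+E_8+E_9).
\]
Since \(s_\beta=s_{6789}s_{1235}s_{6789}\), the product \(M=s_\alpha s_\beta\) lies in \(W\). The divisor of Theorem~\ref{main} is
\[
D=\tau\alpha+\beta.
\]
Besides \(\pair\alpha\alpha=\pair\beta\beta=-2\) and \(\tau^2=3\tau-1\), we need only the values
\[
\pair\alpha\beta=3,\qquad \pair H\alpha=2,\quad\pair H\beta=6,\qquad \pair c\alpha=-1,\quad\pair c\beta=1.
\]

\begin{lemma}
\label{limit}
Let \(\lambda=\tau^2\). Then \(MD=\lambda D\), and as \(n\to\infty\) both \(\lambda^{-n}M^nH\) and \(\lambda^{-n}M^nc\) converge to positive multiples of \(D\).
\end{lemma}
\begin{proof}
Put \(D^*=\alpha+\tau\beta\). Then \(s_\beta D=\tau\alpha+(3\tau-1)\beta=\tau D^*\), and symmetrically \(s_\alpha D^*=\tau D\). As reflections are involutions, this gives \(MD=\lambda D\) and \(MD^*=\lambda^{-1}D^*\). The plane spanned by \(\alpha\) and \(\beta\) is nondegenerate, and \(M\) is the identity on its orthogonal complement. Since \(\pair{D^*}{D^*}=0\) and \(\pair D{D^*}=5\tau\), it follows that
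\[
\lambda^{-n}M^nx\longrightarrow\frac{\pair x{D^*}}{5\tau}\,D\qquad\text{for every }x\in V.
\]
Finally, \(\pair H{D^*}=2+6\tau\) and \(\pair c{D^*}=\tau-1\) are positive.
\end{proof}

\section{The negative curves and the base locus of \(D\)}
\label{geometry}

From now on \(X=X_\bp\) with \(\bp\) as in Lemma~\ref{orbits}. By Lemma~\ref{limit}, there are positive rational multiples \(L_m\) of \(M^mH\) that converge to \(D\). By Lemma~\ref{orbits}(1) they satisfy \(\dim\B(L_m)\le1\). In particular, \(D\) is pseudoeffective.

\begin{lemma}[$=$ Theorem~\ref{main}(1)]
\label{dense}
For all large \(n\) there is a \((-1,-1)\)-curve \(C_n\subset X\) of class \(M^nc\). These curves are distinct, they satisfy \(D\cdot C_n<0\), and every surface in \(X\) contains only finitely many of them.
\end{lemma}
\begin{proof}
By Lemma~\ref{limit}, \(\lambda^{-n}\pair H{M^nc}\) has a positive limit. Since \(H\) is nef, for large \(n\) the vector \(-M^nc\) is not the class of a curve. Lemma~\ref{orbits}(2) therefore provides \(C_n\). As \(M\) is an isometry,
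\[
D\cdot C_n=\pair{M^{-n}D}{c}=(1-\tau)\lambda^{-n}<0.
\]
It follows that the \(C_n\) are distinct, and that the positive numbers \((-D\cdot C_n)(H\cdot C_n)\) converge to a positive limit.

An effective divisor \(F\) has multiplicity at least \(-F\cdot C\) along any \((-1,-1)\)-curve \(C\). Indeed, if the multiplicity is \(k\), then the equation of \(F\) gives a nonzero section of
\[
\cO_X(F)\otimes\cI_C^k/\cI_C^{k+1}\cong\cO_{\P^1}(F\cdot C+k)^{\oplus(k+1)}.
\]

Now let \(S\subset X\) be an irreducible surface containing \(C_n\) for all \(n\) in a finite set \(J\). Choose \(F\in|M^mH|\) not containing \(S\). The effective cycle \(F\cdot S\) contains each of these \(C_n\) with coefficient at least \(-F\cdot C_n\). Taking degrees gives B\'ezout's inequality
\[
\sum_{n\in J}(-F\cdot C_n)(H\cdot C_n)\le H\cdot F\cdot S.
\]
Both sides are linear in the class of \(F\). So the inequality holds with \(L_m\) in place of \(F\), and in the limit
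\[
\sum_{n\in J}(-D\cdot C_n)(H\cdot C_n)\le H\cdot D\cdot S.
\]
The summands are bounded below by a positive constant, so the size of \(J\) is bounded in terms of \(S\).
\end{proof}

\begin{remark}
For \(n=0,1,2,3\) the degrees \(\pair H{M^nc}\) are \(1,11,67,449\). The curve of degree \(11\) has multiplicities \((4,4,3,2,1,2,2,2,2)\) at the nine points.
\end{remark}

For the big example we use the cone construction of \cite{lesieutre}. Let \(A\) be a very ample divisor on \(X\), and let \(\pi:Y=\P_X(\cO_X\oplus\cO_X(A))\to X\) be the projection. The two summands give disjoint sections \(Z\) and \(Z'\) with \(Z'\sim Z+\pi^*A\). Thus \(|Z'|\) is base point free, and it is big because \((Z')^4=A^3>0\). Fix an integer \(r>0\) such that \(D+rA\) is ample, and set
\[
D'=\pi^*D+rZ'.
\]
Since \(\pi^*D\) is pseudoeffective and \(Z'\) is big, \(D'\) is big.

\begin{lemma}[$=$ Theorem~\ref{main}(2) and the last assertion]
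\label{loci}
Each of \(\Bm(D)\) and \(\Bm(D')\) is the union of a countably infinite set of curves.
\end{lemma}
\begin{proof}
Lemma~\ref{upper} applies to \(D=\lim L_m\), and \(\Bm(D)\) contains all the \(C_n\). This proves the claim for \(D\).

The divisor \(D'\) is the limit of the \(\Q\)-divisors
\[
L_m'=\pi^*L_m+rZ'\sim_\Q\pi^*(L_m+rA)+rZ.
\]
The first expression shows that \(\B(L'_m)\subseteq\pi^{-1}\B(L_m)\). For large \(m\) the divisor \(L_m+rA\) is ample, and the second expression shows that \(\B(L_m')\subseteq Z\). Hence \(\dim\B(L'_m)\le1\), and Lemma~\ref{upper} applies to \(D'\). Under the isomorphism \(Z\cong X\) we have \(D'|_Z=D\), so \(\Bm(D')\) contains the copies in \(Z\) of all the \(C_n\).
\end{proof}

\section{Weak Zariski decompositions of \(D\)}
\label{zariski}

Following Birkar~\cite{birkar}, a \emph{weak Zariski decomposition} of \(D\) consists of a birational morphism \(f:X'\to X\) from a normal projective variety and a numerical equivalence \(f^*D\equiv P+N\), where \(P\) and \(N\) are \(\R\)-Cartier, \(P\) is nef and \(N\) is effective.

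\begin{lemma}[$=$ Theorem~\ref{main}(3)]
\label{nowzd}
The divisor \(D\) has no weak Zariski decomposition.
\end{lemma}
\begin{proof}
Given one, choose a dense open set \(U\subset X\) over which \(f\) is an isomorphism and which misses \(f(\Supp N)\). By Lemma~\ref{dense}, some \(C_n\) meets \(U\). Its strict transform \(C'\) is not contained in \(\Supp N\), so
\[
0>D\cdot C_n=P\cdot C'+N\cdot C'\ge0,
\]
which is absurd.
\end{proof}

\end{document}
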